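\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\k{\Bbbk}
\def\D{\Delta}
\def\e{\varepsilon}
\def\id{\operatorname{Id}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Tor{\operatorname{Tor}}
\def\ann{\operatorname{ann}}
\def\ad{\operatorname{ad}}
\def\GK{\operatorname{GKdim}}
\def\co{\operatorname{co}}
\def\Hc{H_{\mathrm{conn}}}
\def\Hd{H_{\mathrm{dis}}}
\def\To{\longrightarrow}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
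\title[The identity component of a regular PI Hopf algebra]{The identity component of a regular PI Hopf algebra and the Lu--Wu--Zhang conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an affine noetherian PI Hopf algebra of finite global dimension. We prove that 1) the minimal prime ideal $P$ contained in the augmentation ideal is a Hopf ideal, and 2) the coinvariants of $H\to H/P$ form a finite-dimensional semisimple algebra. As consequences, 1) the conjecture of Lu, Wu and Zhang on the discrete component of a regular Hopf algebra of GK-dimension one is true, and it remains true for regular PI Hopf algebras of any GK-dimension, and 2) $H$ is prime if and only if it has no nontrivial finite-dimensional normal coideal subalgebra. The main tool is that coactions of $H$ preserve the radicals of affine PI algebras.
\end{abstract}
\maketitle

\section{Introduction}

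We work over an algebraically closed field $\k$ of arbitrary characteristic. A ring is \emph{regular} if its global dimension is finite. All antipodes are taken to be bijective, which is automatic for affine PI Hopf algebras \cite{Sk1}.

\subsection{Motivation.}
Our problem has three sources. The first is the theory of algebraic groups. The component $G^{\circ}$ through the identity of an affine algebraic group $G$ is a normal subgroup of finite index. So the Hopf algebra $\mathcal O(G)$ has the prime quotient $\mathcal O(G^{\circ})$, and the coinvariants $\mathcal O(G/G^{\circ})$ are finite-dimensional.

The second is Connell's theorem \cite{Co}: a group algebra $\k\Gamma$ is prime exactly when $\Gamma$ has no nontrivial finite normal subgroup. If $\Gamma$ is polycyclic-by-finite and $F$ is its largest finite normal subgroup, then $\k\Gamma$ has the prime quotient $\k[\Gamma/F]$, and again the coinvariants $\k F$ are finite-dimensional.

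The third is the classification of Hopf algebras of Gelfand--Kirillov dimension (GK-dimension) one. In characteristic zero the affine prime regular ones are all known \cite{LWZ,BZ1,WLD}. For an affine noetherian regular Hopf algebra $H$ of GK-dimension one which need not be prime, Lu, Wu and Zhang constructed a sequence
\begin{equation}\label{seq}
\k\To \Hd\To H\To \Hc\To \k
\end{equation}
in which the \emph{connected component} $\Hc$ is a prime regular Hopf quotient and the \emph{discrete component} $\Hd$ is the algebra of coinvariants \cite[Theorem 6.5]{LWZ}. They conjectured a positive answer to the following question (see \cite[(E0.2.1) and Remark 6.6]{LWZ}):
\begin{equation}\label{q1}
\textsf{Is $\Hd$ finite-dimensional?}
\end{equation}
Brown and Zhang record this conjecture as \cite[Question 1.15]{BZ2}, and they point out that its answer may matter beyond GK-dimension one. There, even the existence of the sequence has to be settled:
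\begin{equation}\label{q2}
\textsf{Does \eqref{seq} exist, with $\Hc$ prime, in higher GK-dimension?}
\end{equation}
For commutative-by-finite Hopf algebras, Brown and Couto \cite[Section 5]{BC} studied the identity component of the commutative normal Hopf subalgebra and its relation to the primeness of $H$. Recently Zhao and Zhou \cite{ZZ} showed that all minimal prime factors of a noetherian Hopf algebra have the same GK-dimension. As far as we know, neither \eqref{q1} nor \eqref{q2} has been answered.

\subsection{Setting.}
We answer both questions under the following hypothesis, which puts no restriction on the GK-dimension, the coradical or the characteristic.

\medskip
\noindent\textsf{(Hyp): The Hopf algebra $H$ is affine, noetherian and regular, and satisfies a polynomial identity (PI).}
\medskip

Affine algebras of GK-dimension one are PI \cite{SSW}, so (Hyp) covers the situation of Lu, Wu and Zhang. It also covers quantized enveloping algebras and quantized coordinate rings at roots of unity, and enveloping algebras of finite-dimensional Lie algebras in positive characteristic.

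Under (Hyp), $H$ is a finite product of prime rings, so exactly one minimal prime $P$ lies in the augmentation ideal. Our main result (Theorem \ref{main}) says that $P$ is a Hopf ideal and that the coinvariants of $H\to H/P$ form a finite-dimensional semisimple algebra. A version of Connell's theorem follows (Corollary \ref{connell}). Regularity cannot be weakened to semiprimeness (Example \ref{ex}).

\subsection{Strategy and organization.}
The proof has two parts. The first part is short and needs neither regularity nor a polynomial identity. Under a mild condition on the quotient ring, it matches the Hopf quotients of full GK-dimension with the finite-dimensional normal coideal subalgebras. Together with \cite[Theorem 6.5]{LWZ}, this already answers \eqref{q1}.

The second part shows that the smallest such quotient is prime, and here the method of GK-dimension one is not available. In \cite{LWZ}, $P$ is found as $\bigcap_n J^n$, where $J$ is the intersection of the kernels of certain characters. This fails for the domain $U_q(\mathfrak{sl}_2)$ when $q\neq1$ is a root of unity of odd order. Indeed, every character kills $E$ and $K^2-1$, and the relation $(K^2-1)E-q^4E(K^2-1)=(q^4-1)E$ puts $E$ in every $J^n$.

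Instead we show that the coideal subalgebra $N$ generated by the central idempotents is finite-dimensional. In an associated graded algebra of $N$, these idempotents become central elements of square zero. We prove that a coaction of $H$ cannot move a nilpotent ideal out of the radical. So all generators of the graded algebra lie in its radical, and it is finite-dimensional.

Stability of radicals is known for finite-dimensional Hopf algebras under (co)semisimplicity assumptions \cite{LM,SVO}, and for involutory Hopf algebras coacting on finite-dimensional algebras in characteristic zero \cite{Go}. The work closest to our Section \ref{s4} is that of Skryabin on Hopf modules and PI module algebras \cite{Sk2,Sk3}. In particular, the idea of examining a Hopf module where its normalized rank is largest comes from \cite{Sk2}.

Section \ref{s2} fixes notation and lists the results we quote. Section \ref{s3} contains the first part of the proof. Nilpotent ideals of comodule algebras are treated in Section \ref{s4}, and central idempotents in Section \ref{s5}. Section \ref{s6} gives the main result, its consequences, an example and a conjecture.

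\section{Preliminaries}\label{s2}

Our general references are \cite{Mo} for Hopf algebras, \cite{MR} for noetherian and PI rings, and \cite{KL} for GK-dimension. We write $\D(h)=h_1\otimes h_2$, $\e$ and $S$ for the coproduct, counit and antipode, and $V^+=V\cap\ker\e$ for a subspace $V\subseteq H$. Modules are left modules unless we say otherwise, and $\otimes$ means $\otimes_\k$.

\subsection{Facts from ring theory.}\label{ss21}
\

$\bullet$ \emph{Affine PI algebras.} Let $R$ be an affine PI algebra. Its simple modules are finite-dimensional \cite[13.10.3]{MR} and its Jacobson radical is nilpotent \cite{Br}. In particular, if $R$ is semiprime, then only $0$ kills all finite-dimensional modules.

Suppose that $R$ is prime. Then there is a central element $s\neq0$ such that $R[s^{-1}]$ is free of finite rank over its center, and this center is an affine domain. The quotient ring of $R$ is a finite-dimensional central simple algebra over a finitely generated extension field of $\k$. See \cite[\S\S13.6, 13.7 and 13.9.10]{MR}.

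$\bullet$ \emph{Noetherian Hopf algebras.} If $I$ is a Hopf ideal of a noetherian Hopf algebra, then $S(I)=I$, because the chain $I\subseteq S^{-1}(I)\subseteq\cdots$ stops. We also need the following results.

\begin{lemma}\label{known} Let $H$ be a noetherian Hopf algebra.
\begin{itemize}
\item[(1)] Every nonzero one-sided ideal of $H$ has GK-dimension $\GK H$.
\item[(2)] If $H$ is affine and PI, then $\GK H<\infty$ and $H$ has a quasi-Frobenius classical quotient ring.
\item[(3)] If $H$ satisfies \emph{(Hyp)}, then $H$ is a finite direct product of prime rings.
\end{itemize}
\end{lemma}

Part (1) is \cite[Theorem 4.4]{ZZ}. In the affine PI case, which is all that Theorem \ref{main} needs, it follows from the Cohen--Macaulay property proved in \cite{WZ}. For (2) see \cite[Theorems 0.1, 0.2]{WZ}, and for (3) see \cite[Theorem A]{BG} or \cite[Lemma 5.3]{LWZ}.

Under (Hyp) we denote the primitive central idempotents of $H$ by $e_0,\ldots,e_r$, numbered so that $\e(e_0)=1$. The minimal primes are the ideals $(1-e_i)H$, and
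$$P:=(1-e_0)H$$
is the only one contained in $H^+$.

\subsection{Coideal subalgebras.}
A subspace $V\subseteq H$ is a \emph{left coideal} if $\D(V)\subseteq H\otimes V$. It is \emph{normal} if it is stable under the adjoint action $\ad(h)(v)=h_1vS(h_2)$. For a Hopf ideal $I$ with quotient map $\pi:H\to H/I$, the coinvariants
$$H^{\co H/I}:=\{h\in H\mid h_1\otimes\pi(h_2)=h\otimes 1\}$$
form a normal left coideal subalgebra $N$, and $N^+\subseteq I$.

\begin{lemma}[{\cite[Theorem 6.1]{Sk2}}]\label{free}
Let $N$ be a finite-dimensional left coideal subalgebra of a noetherian Hopf algebra $H$. Then $N$ is a Frobenius algebra, and $H$ is free as a left and as a right $N$-module.
\end{lemma}

For $c\in H$, the smallest left coideal containing $c$ is the finite-dimensional space
$$V(c):=\{f(c_1)c_2\mid f\in H^*\}.$$

\begin{lemma}\label{coideal}
\begin{itemize}
\item[(1)] If $V$ is a nonzero left coideal and $hV=0$, then $h=0$.
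\item[(2)] If $c$ is central, then $V(c)$ is normal.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Since $v=v_1\e(v_2)$ for $v\in V$, there is $v\in V$ with $\e(v)=1$. Then $h=hv_2S^{-1}(v_1)=0$.

(2) The element $\D(c)$ commutes with $\D(H)$. Hence
$$c_1\otimes h_1c_2S(h_2)=S(h_1)h_2c_1\otimes h_3c_2S(h_4)=S(h_1)c_1h_2\otimes c_2h_3S(h_4)=S(h_1)c_1h_2\otimes c_2,$$
which lies in $H\otimes V(c)$.
\end{proof}

\subsection{Comodule algebras and Hopf modules.}\label{ss23}
Let $B$ be a left $H$-comodule algebra with coaction $\lambda(b)=b_{(-1)}\otimes b_{(0)}$.

$\bullet$ \emph{Tensor products.} For an $H$-module $W$ and a $B$-module $X$, the space $W\otimes X$ is a $B$-module through $\lambda$. In the case $B=H$, the modules $H\otimes W$ and $W\otimes H$ are free. If $U$ is a finite-dimensional $H$-module and $H$ acts on $U^*$ through $S$, then evaluation and coevaluation give
\begin{equation}\label{adj}
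\Hom_B(U^*\otimes X,X')\cong \Hom_B(X,U\otimes X').
\end{equation}
As $S$ is bijective, every finite-dimensional $H$-module has the form $U^*$. These facts remain valid after extending the base field.

$\bullet$ \emph{Hopf modules.} By a \emph{Hopf module over $B$} we mean a right $B$-module $Y$ with a left $H$-coaction such that $yb\mapsto y_{(-1)}b_{(-1)}\otimes y_{(0)}b_{(0)}$. It is the directed union of the Hopf submodules $Y'B$, where $Y'$ runs over its finite-dimensional subcomodules. There is a natural isomorphism
\begin{equation}\label{absorb}
Y\otimes_B(W\otimes X)\cong W\otimes(Y\otimes_BX),\qquad y\otimes w\otimes x\mapsto y_{(-1)}w\otimes y_{(0)}\otimes x,
\end{equation}
whose inverse is $w\otimes y\otimes x\mapsto y_{(0)}\otimes S^{-1}(y_{(-1)})w\otimes x$.

\section{Open Hopf ideals}\label{s3}

In this section $H$ is any noetherian Hopf algebra, and $\k$ need not be algebraically closed. The following definition is modelled on \cite[Section 6]{LWZ}.

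\begin{definition}\label{open}
Assume that $\GK H<\infty$. A Hopf ideal $I$ is \emph{open} if $\GK H/I=\GK H$. If there is a largest open Hopf ideal $I_0$, we put
$$\Hc:=H/I_0\qquad\text{and}\qquad \Hd:=H^{\co \Hc}.$$
\end{definition}

Our first lemma is the coideal version of Sweedler's observation that a Hopf algebra containing a nonzero integral is finite-dimensional; compare \cite{CKS}.

\begin{lemma}\label{integral}
Let $N$ be a left coideal subalgebra, and let $0\neq\Lambda\in H$ satisfy $N^+\Lambda=0$. Then $V(\Lambda)$ is a faithful $N$-module under left multiplication. In particular, $N$ is finite-dimensional.
\end{lemma}
\begin{proof}
For $n\in N$ we have $n_1\otimes n_2\Lambda=n\otimes\Lambda$. Therefore
$$\Lambda_1\otimes n\Lambda_2=(S(n_1)\otimes1)\D(n_2\Lambda)=S(n)\Lambda_1\otimes\Lambda_2 .$$
So $nV(\Lambda)\subseteq V(\Lambda)$. The action is faithful by Lemma \ref{coideal} (1).
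\end{proof}

The next result identifies the Hopf ideals that belong to finite-dimensional subalgebras under Takeuchi's correspondence \cite{Ta}.

\begin{proposition}\label{bij}
The map $N\mapsto HN^+$ is a bijection from the set of finite-dimensional normal left coideal subalgebras of $H$ onto the set of Hopf ideals with nonzero right annihilator. Its inverse is $I\mapsto H^{\co H/I}$. Moreover, $HN^+=N^+H$.
\end{proposition}
\begin{proof}
Let $N$ be such a subalgebra and put $I:=N^+H$. Take $n\in N^+$ and $h\in H$. From $hn=\ad(h_1)(n)h_2$ we get $HN^+\subseteq I$, so $I$ is an ideal. From $\D(n)\in n\otimes1+H\otimes N^+$ we see that $I$ is a coideal, and the antipode axiom gives $S(n)\in HN^+$. Thus $S(I)\subseteq HN^+\subseteq I$. So $I$ is a Hopf ideal, and $S(I)=I$ forces $I=HN^+$. Since $N$ is Frobenius, $N^+\Lambda=0$ for some $0\neq\Lambda\in N$, and then $I\Lambda=0$.

Clearly $N\subseteq H^{\co H/I}$. The map
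$$H\otimes H/I\To H\otimes_NH,\qquad x\otimes \overline y\mapsto xS(y_1)\otimes y_2,$$
is well defined because $I=N^+H$. Applied to $h_1\otimes\overline{h_2}=h\otimes\overline1$, it shows that a coinvariant $h$ satisfies $1\otimes h=h\otimes 1$ in $H\otimes_NH$. By Lemma \ref{free}, $H$ is faithfully flat over $N$, so $h\in N$.

Conversely, let $I$ be a Hopf ideal such that $J:=\{a\in H\mid Ia=0\}$ is nonzero. Let $\pi:H\to\overline H=H/I$ be the quotient map, and put $\delta=(\id\otimes\pi)\D$ and $N=H^{\co\overline H}$. For $x\in I$ and $a\in J$,
$$(x\otimes1)\delta(a)=\bigl(1\otimes\pi S^{-1}(x_2)\bigr)\delta(x_1a)=0,$$
because $\D(x)\in I\otimes H+H\otimes I$ and $S^{-1}(I)=I$. Hence $\delta(J)\subseteq J\otimes\overline H$, and $J$ is a left-right Hopf module over $\overline H$. By the fundamental theorem \cite[Theorem 1.9.4]{Mo}, applied to $\overline H^{op}$, the multiplication map $\overline H\otimes(J\cap N)\to J$ is bijective. Choose $0\neq\Lambda\in J\cap N$. Its left annihilator in $H$ is then exactly $I$.

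Since $N^+\subseteq I$, Lemma \ref{integral} shows that $N$ is finite-dimensional. Right multiplication by $\Lambda$ on $N$ has kernel $N^+$, and $H$ is flat as a right $N$-module. So the left annihilator of $\Lambda$ in $H$ is $HN^+$, that is, $I=HN^+$.
\end{proof}

\begin{proposition}\label{disc}
Assume that $\GK H<\infty$ and that $H$ has a quasi-Frobenius classical quotient ring $Q$; for example, $H$ may be semiprime, or affine and PI. Then $H$ has a largest open Hopf ideal. The algebra $\Hd$ is finite-dimensional, and it contains every finite-dimensional normal left coideal subalgebra of $H$.
\end{proposition}
\begin{proof}
We first show that a Hopf ideal $I$ is open if and only if its right annihilator is nonzero. If $Ia=0$ with $a\neq0$, then $Ha$ is an $H/I$-module, and $I$ is open by Lemma \ref{known} (1). If $I$ is open, then it contains no regular element \cite[Proposition 3.15]{KL}, so the left ideal $QI$ is proper. As $Q$ is quasi-Frobenius, the right annihilator of $QI$ is a nonzero right ideal of $Q$, and it therefore meets $H$ nontrivially.

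By Proposition \ref{bij}, it remains to find a largest finite-dimensional normal left coideal subalgebra. Choose one, $N$, for which $HN^+$ is maximal, and let $N'$ be another. The formula $nn'=\ad(n_1)(n')n_2$ gives $NN'\subseteq N'N$, and the reverse inclusion holds by symmetry. So $NN'$ is again a finite-dimensional normal left coideal subalgebra. By maximality $H(NN')^+=HN^+$. Hence $NN'=N$, and $N'\subseteq N$.
\end{proof}

\section{Nilpotent ideals of comodule algebras}\label{s4}

In this section $H$ satisfies (Hyp), $B$ is an arbitrary left $H$-comodule algebra, and $M$ is a finite-dimensional simple $B$-module. Our aim is to prove that every nilpotent ideal of $B$ kills $H\otimes M$.

Fix an algebraically closed field $K$ of infinite transcendence degree over $\k$. By a \emph{$B_K$-module} we always mean a $B\otimes K$-module of finite dimension over $K$, and its dimension is taken over $K$. The same convention applies to $B=H$. The letter $W$ denotes a finite-dimensional $H$-module over $\k$.

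\subsection{Types.}
Two $B_K$-modules are \emph{conjugate} if there is a $B$-linear bijection between them which is semilinear for some automorphism of $K$ over $\k$. Conjugate modules have the same dimension and conjugate composition factors. They stay conjugate after applying $W\otimes-$.

\begin{definition}
A \emph{type} is a conjugacy class of simple $B_K$-modules. We write $T_s$ for a module of type $s$. A set $\Sigma$ of types is \emph{closed} if, for all $s\in\Sigma$ and all $W$, every composition factor of $W\otimes T_s$ has its type in $\Sigma$.
\end{definition}

We produce finite closed sets from the generic points of $H$. An $H_K$-module is \emph{generic} if every regular element of $H$ acts bijectively on it. Subquotients of generic modules are generic.

\begin{lemma}\label{generic}
The types of simple generic $H_K$-modules form a nonempty finite closed set.
\end{lemma}
\begin{proof}
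The quotient ring of $H$ is $Q=\prod_iQ_i$, where $Q_i$ is central simple over a finitely generated field $F_i$. Generic modules are $Q\otimes K$-modules. A simple one belongs to a single factor $Q_i$, and by Schur's lemma $F_i$ acts on it through a $\k$-embedding $F_i\to K$. So it is the unique simple module of the matrix algebra $Q_i\otimes_{F_i}K$. Such embeddings exist, and any two of them differ by an automorphism of $K$. Hence there is exactly one type for each $i$.

Let $U$ be generic. Since $Q$ is semisimple and flat over $H$, the $H$-module $U$ is flat, hence a direct limit of free modules. Then $W\otimes U$ is flat too. So regular elements act injectively on $W\otimes U$, and therefore bijectively.
\end{proof}

\begin{lemma}\label{recurrent}
There are a finite minimal nonempty closed set $\Sigma$ of types of $B_K$-modules, a simple $B_K$-module $T^{\circ}$ with type in $\Sigma$, and an $H_K$-module $U'$, such that $M\otimes K$ embeds in $U'\otimes_KT^{\circ}$.
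\end{lemma}
\begin{proof}
Let $U_0,\ldots,U_r$ represent the types of simple generic $H_K$-modules. Let $\Omega$ be the finite set of types of composition factors of the modules $U_j\otimes M$. By Lemma \ref{generic}, $W\otimes U_j\otimes M$ has a filtration whose factors are conjugate to modules $U_l\otimes M$. So $\Omega$ is closed. Taking a finite direct sum, we can choose $W_0\neq0$ with the following property: for $s,t\in\Omega$, if $t$ occurs in some $W\otimes T_s$, then $t$ occurs in $W_0\otimes T_s$.

For a nonzero $B_K$-module $X$ whose composition factors have types in $\Omega$, define a probability vector $\mu(X)$ on $\Omega$ by
$$\mu(X)_t:=\frac{\text{total dimension of the composition factors of $X$ of type $t$}}{\dim X}.$$
The matrix $\Pi$ with entries $\Pi_{st}=\mu(W_0\otimes T_s)_t$ is stochastic, and
$$\mu(W_0\otimes X)=\mu(X)\Pi.$$
In the same way, the modules $W_0\otimes U_j$ define a stochastic matrix $\Pi'=(\Pi'_{jl})$, and
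$$\mu(W_0\otimes U_j\otimes M)=\sum_l\Pi'_{jl}\,\mu(U_l\otimes M).$$

Choose a probability vector $a=(a_j)$ with $a\Pi'=a$, and put $\nu=\sum_ja_j\,\mu(U_j\otimes M)$. The last two displayed formulas give $\nu\Pi=\nu$. A stationary distribution of a finite Markov chain vanishes on the transient states. So every $t$ with $\nu_t>0$ lies in a minimal nonempty closed set of the chain $\Pi$. By the choice of $W_0$, a subset of $\Omega$ is closed for this chain if and only if it is closed in our sense.

Take $j$ with $a_j>0$, and let $T^{\circ}$ be a simple quotient of $U_j\otimes M$. Its type $t$ has $\nu_t>0$, so $t$ lies in a minimal nonempty closed set $\Sigma\subseteq\Omega$. Write $U_j=(U')^*$. By \eqref{adj} there is a nonzero map $M\otimes K\to U'\otimes_KT^{\circ}$. It is injective, because $M\otimes K$ is simple by Burnside's theorem.
\end{proof}

\subsection{An exactness property.}
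Fix $\Sigma$, $T^{\circ}$ and $U'$ as in Lemma \ref{recurrent}. Let $\mathcal S$ be the class of all subquotients of the $B_K$-modules $W\otimes T$, where $T$ is simple with type in $\Sigma$. This class is closed under subquotients and under $W\otimes-$, and the composition factors of its members have types in $\Sigma$.

\begin{lemma}\label{exact}
Let $Y$ be a Hopf module over $B$, and let $0\to X'\to X\to X''\to0$ be an exact sequence of $B_K$-modules with $X\in\mathcal S$. Then the sequence remains exact after applying $Y\otimes_B-$.
\end{lemma}
\begin{proof}
Direct limits are exact, so we may assume that $Y$ is finitely generated over $B$. For a $B_K$-module $Z$ put $f(Z):=\dim_K(Y\otimes_BZ)$. This number is finite and takes equal values on conjugate modules. By right exactness, $f$ is subadditive on short exact sequences. By \eqref{absorb},
\begin{equation}\label{mult}
f(W\otimes Z)=(\dim_\k W)f(Z).
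\end{equation}

Let $c$ be the maximum of $f(T_s)/\dim T_s$ over $s\in\Sigma$. Then $f(Z)\leq c\dim Z$ for all $Z\in\mathcal S$. Call $Z\in \mathcal S$ \emph{tight} if equality holds. If the module $X$ of the statement is tight, then
$$c\dim X=f(X)\leq f(X')+f(X'')\leq c\dim X'+c\dim X''=c\dim X.$$
So $X'$ and $X''$ are tight, and $Y\otimes_BX'\to Y\otimes_BX$ is injective by a dimension count. It therefore suffices to show that every member of $\mathcal S$ is tight.

We have just seen that tightness passes to subquotients, and by \eqref{mult} it is preserved by $W\otimes-$. Hence the types $s\in\Sigma$ with $T_s$ tight form a nonempty closed set. By minimality this set is $\Sigma$. The definition of $\mathcal S$ now finishes the proof.
\end{proof}

\subsection{A vanishing result.}
Let $I$ be an ideal of $B$. For a $B_K$-module $X$ put
$$\Phi(X):=(H\otimes X)/I(H\otimes X),\qquad \tau_i(X):=\Tor^H_i(\Phi(X),\k).$$
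Here $H$ acts on $\Phi(X)$ by right multiplication on the first factor. This makes $\Phi(X)$ a finitely generated right $H\otimes K$-module.

\begin{lemma}\label{tau}
\begin{itemize}
\item[(1)] We have $\tau_0(X)=X/IX$ and $\tau_i(W\otimes X)\cong\Tor_i^H(\Phi(X),W)$.
\item[(2)] The functor $\Phi$ preserves short exact sequences whose middle term is in $\mathcal S$. So each such sequence induces a long exact sequence of the $\tau_i$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) For every $H$-module $L$ there is a natural isomorphism
$$\Phi(X)\otimes_HL\cong(L\otimes X)/I(L\otimes X).$$
Taking $L=\k$ gives the first formula. If $F_\bullet$ is a free resolution of $\k$, the same isomorphism gives $\Phi(W\otimes X)\otimes_HF_\bullet\cong\Phi(X)\otimes_H(F_\bullet\otimes W)$. Since $F_\bullet\otimes W$ is a free resolution of $W$, the second formula follows.

(2) The right $B$-module $H\otimes B$ is a Hopf module under the coaction
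$$h\otimes b\mapsto S(h_2)b_{(-1)}\otimes(h_1\otimes b_{(0)}).$$
For $a\in B$, this coaction sends $\lambda(a)(h\otimes b)$ to
$$S(h_2)S(a_{(-2)})a_{(-1)}b_{(-1)}\otimes(a_{(-3)}h_1\otimes a_{(0)}b_{(0)})=S(h_2)b_{(-1)}\otimes\lambda(a)(h_1\otimes b_{(0)}).$$
So left multiplication by $\lambda(a)$ is an endomorphism of Hopf modules, and
$$Y:=(H\otimes B)/\lambda(I)(H\otimes B)$$
is a Hopf module. Since $\Phi(X)=Y\otimes_BX$, Lemma \ref{exact} applies.
\end{proof}

\begin{lemma}\label{transversal}
Let $L$ be a finitely generated right $H\otimes K$-module. There is a nonzero $H$-module $U$, finite-dimensional over $\k$, such that $\Tor_i^H(L,U)=0$ for all $i>0$.
\end{lemma}
\begin{proof}
Choose a nonzero central element $s$ of $e_0H$ such that $R=(e_0H)[s^{-1}]$ is free of finite rank over its center $C$, an affine domain. Then $L'=L\otimes_HR$ is a finitely generated module over the noetherian domain $C\otimes K$. So it becomes free after inverting some $0\neq g\in C\otimes K$.

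Write $g=\sum_jg_j\otimes\kappa_j$, where the $\kappa_j$ are linearly independent over $\k$ and $g_1\neq0$. Choose a maximal ideal $\mathfrak m$ of $C$ with $g_1\notin\mathfrak m$. Then $g$ has nonzero image in $(C/\mathfrak m)\otimes K=K$. Put $U=R/\mathfrak mR$. Since $R$ is flat over $H$ and over $C$,
$$\Tor^H_i(L,U)\cong\Tor_i^R(L',U)\cong\Tor_i^C(L',C/\mathfrak m)\cong\Tor_i^{C\otimes K}\bigl(L',(C/\mathfrak m)\otimes K\bigr).$$
The last group is unchanged by inverting $g$, so it vanishes for $i>0$.
\end{proof}

The next lemma is where the finiteness of the global dimension enters.

\begin{lemma}\label{vanish}
We have $\tau_i(X)=0$ for all $X\in\mathcal S$ and all $i>0$.
\end{lemma}
\begin{proof}
Suppose not. Since $H$ is regular, there is a largest $p>0$ such that $\tau_p$ does not vanish on $\mathcal S$. The long exact sequence has two consequences. First, $\tau_p$ preserves injections between members of $\mathcal S$. Second, by induction on length, $\tau_p(T)\neq0$ for some simple $T$ with type in $\Sigma$.

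Apply Lemma \ref{transversal} to $L=\bigoplus_{s\in\Sigma}\Phi(T_s)$, which is finitely generated because $\Sigma$ is finite. By Lemma \ref{tau} (1), the resulting module $U$ satisfies $\tau_p(U\otimes T_s)=0$ for all $s\in\Sigma$. The group $\tau_p(X)$ depends only on the $B$-module underlying $X$, and conjugate modules are isomorphic over $B$. Therefore
$$\tau_p(U\otimes T')=0\quad\text{for every simple $T'$ with type in $\Sigma$}.$$
Now let $T'$ be a simple quotient of $U^*\otimes T$. Its type lies in $\Sigma$, and by \eqref{adj} the simple module $T$ embeds in $U\otimes T'\in\mathcal S$. So $\tau_p(T)$ embeds in $\tau_p(U\otimes T')=0$, a contradiction.
\end{proof}

\begin{proposition}\label{radical}
Let $H$ satisfy \emph{(Hyp)}, let $B$ be a left $H$-comodule algebra, and let $I$ be a nilpotent ideal of $B$. Then
$$\lambda(I)\subseteq H\otimes\ann_B(M)$$
for every finite-dimensional simple $B$-module $M$. In particular, if $B$ is affine and PI, then its Jacobson radical is a subcomodule.
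\end{proposition}
\begin{proof}
Let $X\in\mathcal S$. By Lemma \ref{vanish}, $\tau_1(X/IX)=0$. So the inclusion $IX\subseteq X$ induces an injection $IX/I^2X\to X/IX$. This map is also zero. Hence $IX=I^2X$, and $IX=0$ because $I$ is nilpotent.

In particular $I$ kills $W\otimes T^{\circ}$ for every $W$. No nonzero element of $H$ kills all the modules $W$, so the image of $\lambda(I)$ in $H\otimes\End_K(T^{\circ})$ is zero. Consequently $I$ kills $(H\otimes U')\otimes_KT^{\circ}$. By Lemma \ref{recurrent} this module contains $H\otimes M$. Thus $I(H\otimes M)=0$, which is the desired inclusion.

If $B$ is affine and PI, its radical is nilpotent and is the intersection of the ideals $\ann_B(M)$. This gives the last assertion.
\end{proof}

\begin{corollary}\label{semiprime}
If $H$ satisfies \emph{(Hyp)}, then every left coideal subalgebra $N$ of $H$ is semiprime.
\end{corollary}
\begin{proof}
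Take $B=N$ and $M=\k$. A nilpotent ideal $I$ of $N$ satisfies $\D(I)\subseteq H\otimes N^+$. Applying $\id\otimes\e$ gives $I=0$.
\end{proof}

\section{Central idempotents}\label{s5}

In a group algebra, the support of a central idempotent generates a finite normal subgroup. We now prove the corresponding statement under (Hyp).

\begin{proposition}\label{idem}
Let $H$ satisfy \emph{(Hyp)}. Then all central idempotents of $H$ lie in one finite-dimensional normal left coideal subalgebra.
\end{proposition}
\begin{proof}
Put $V:=V(e_0)+\cdots+V(e_r)$. This is a finite-dimensional left coideal containing $1=\sum_ie_i$, and it is normal by Lemma \ref{coideal} (2). So the subalgebra $N$ generated by $V$ is a normal left coideal subalgebra containing all central idempotents. We show that $\dim N<\infty$.

The left coideals $\k=V^0\subseteq V\subseteq V^2\subseteq\cdots$ form a filtration of $N$. So the associated graded algebra
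$$B:=\bigoplus_{n\geq0}B_n,\qquad B_0=\k,\quad B_n=V^n/V^{n-1},$$
is a left $H$-comodule algebra. It is generated by the finite-dimensional space $B_1$. A multilinear identity of $H$ holds for homogeneous elements of $B$, and hence for all elements. So $B$ is affine and PI.

Let $z_i\in B_1$ be the class of $e_i$. Each $z_i$ is central in $B$, and $z_iz_j=0$ in $B_2$ because $e_ie_j\in V$. Hence $\sum_iz_iB$ is an ideal of square zero, and the $z_i$ lie in the radical of $B$. By the definition of $V$, the $z_i$ generate $B_1$ as a comodule. Proposition \ref{radical} now shows that all of $B_1$ lies in the radical. Since the radical is nilpotent, $B_n=(B_1)^n=0$ for all large $n$. Thus $N=V^n$ for some $n$.
\end{proof}

\section{Main result and consequences}\label{s6}

\subsection{Main result.}

\begin{theorem}\label{main}
Let $H$ be an affine noetherian PI Hopf algebra of finite global dimension. Let $P=(1-e_0)H$ be the minimal prime ideal contained in $H^+$.
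\begin{itemize}
\item[(1)] The ideal $P$ is a Hopf ideal, and it is the largest open one. So $\Hc=H/P$ is a prime regular Hopf algebra with $\GK \Hc=\GK H$.
\item[(2)] The algebra $\Hd=H^{\co H/P}$ is finite-dimensional and semisimple. Moreover, $H$ is free over $\Hd$ on both sides, and $P=H\Hd^+=\Hd^+H$.
\item[(3)] The algebra $\Hd$ contains every central idempotent and every finite-dimensional normal left coideal subalgebra of $H$. It equals $V(e_0)$, so its dimension is the tensor rank of $\D(e_0)$.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{disc}, there is a largest open Hopf ideal $I_0$, and $D:=H^{\co H/I_0}$ is the largest finite-dimensional normal left coideal subalgebra. We have $I_0=HD^+=D^+H$ by Proposition \ref{bij}, and $H$ is free over $D$ by Lemma \ref{free}. The algebra $D$ is semisimple by Corollary \ref{semiprime}, and it contains all central idempotents of $H$ by Proposition \ref{idem}. It remains to show that $I_0=P$ and $D=V(e_0)$.

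Let $\Lambda$ be the central idempotent of $D$ with $D^+=(1-\Lambda)D$. Then
$$I_0=H(1-\Lambda)=(1-\Lambda)H.$$
This gives $\Lambda H(1-\Lambda)=0=(1-\Lambda)H\Lambda$, so $\Lambda$ is central in $H$. Since $\e(e_0\Lambda)=1$ and $e_0$ is a primitive central idempotent, $e_0\Lambda=e_0$. Since $e_0\in D$, we also have $e_0\Lambda=\e(e_0)\Lambda=\Lambda$. Hence $\Lambda=e_0$ and $I_0=P$.

By Lemma \ref{integral}, $V(e_0)$ is a left ideal of $D$ which is faithful as a module. It is normal by Lemma \ref{coideal} (2). The identity
$$vn=n_2\,\ad(S^{-1}(n_1))(v)\qquad(v\in V(e_0),\ n\in D)$$
then shows that it is a right ideal of $D$ as well. A faithful two-sided ideal of a semisimple algebra is the whole algebra, so $V(e_0)=D$.
\end{proof}

\subsection{Questions \eqref{q1} and \eqref{q2}.}
Theorem \ref{main} answers \eqref{q2} for all Hopf algebras satisfying (Hyp). In GK-dimension one, $H/P$ is the connected component of \cite[Theorem 6.5]{LWZ}, and we obtain the conjecture of Lu, Wu and Zhang.

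\begin{corollary}\label{lwz}
Let $H$ be an affine noetherian regular Hopf algebra of GK-dimension one. Then the discrete component $\Hd$ in \eqref{seq} is finite-dimensional and semisimple, and $H$ is free over it. If $\k$ has characteristic zero, then $\Hc$ is one of the Hopf algebras listed in \cite[Theorem 8.3]{WLD}.
\end{corollary}
\begin{proof}
By \cite{SSW}, $H$ is PI. So Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The account of the conjecture in \cite{BZ2} also mentions a braided Hopf algebra structure on $\Hd$, and names finite dimensionality as the unproved point. Radford's theorem \cite{Ra} provides such a structure whenever $H\to\Hc$ has a Hopf algebra section. We make no claim about it otherwise, and a section need not exist. For instance, in characteristic zero let $G$ be the central product of the quaternion group of order $8$ and $\k^{\times}$. Then $-1\in G^{\circ}=\k^\times$ is a commutator in $G$, so $G$ does not retract onto $G^{\circ}$.
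\end{remark}

\subsection{Primeness and blocks.}
The first consequence is the analogue of Connell's theorem.

\begin{corollary}\label{connell}
For a Hopf algebra $H$ satisfying \emph{(Hyp)}, the following are equivalent.
\begin{itemize}
\item[(1)] $H$ is prime.
\item[(2)] $\GK H/I<\GK H$ for every nonzero Hopf ideal $I$.
\item[(3)] The only finite-dimensional normal left coideal subalgebra of $H$ is $\k$.
\end{itemize}
\end{corollary}
\begin{proof}
By Theorem \ref{main}, each condition is equivalent to $P=0$.
\end{proof}

The second concerns tensor products. We say that an $H$-module \emph{lies in the $i$th block} if $e_i$ acts on it as the identity.

\begin{corollary}
Let $H$ satisfy \emph{(Hyp)}. If $X$ lies in the $i$th block and $X'$ lies in the block of the trivial module, then $X\otimes X'$ and $X'\otimes X$ lie in the $i$th block.
\end{corollary}
\begin{proof}
Since $e_i\in H^{\co H/P}$ and $PX'=0$, the element $\D(e_i)$ acts on $X\otimes X'$ as $e_i\otimes1$. For $X'\otimes X$, apply this to $H^{cop}$.
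\end{proof}

\subsection{The hypothesis.}
For commutative affine Hopf algebras, regular and semiprime mean the same thing. In general they do not, and Theorem \ref{main} needs the stronger condition. We use the Hopf algebra $\Lambda(2)$ of Liu, who showed that it is not prime \cite[Subsection 7.4]{Liu}.

\begin{example}\label{ex}
Assume that $\operatorname{char}\k\neq2$. Let $H$ be generated by $g,x,y$ subject to
$$g^2=1,\quad gx=-xg,\quad gy=-yg,\quad xy=-yx,\quad x^2=y^2,$$
where $g$ is group-like, $\D(x)=1\otimes x+x\otimes g$ and $\D(y)=1\otimes y+y\otimes g$. Choose anticommuting involutions $\sigma_1,\sigma_2,\sigma_3\in M_2(\k)$, and define
$$\rho_\pm:H\To M_2(\k[u]),\qquad x\mapsto u\sigma_1,\quad y\mapsto u\sigma_2,\quad g\mapsto\pm\sigma_3 .$$
The kernels $P_\pm$ of these maps are prime, because each image spans $M_2(\k(u))$ over $\k(u)$. They are incomparable: $\iota=\sigma_3\sigma_1\sigma_2$ is a nonzero scalar, and $gxy\mp\iota x^2$ lies in $P_\pm$ but not in $P_\mp$.

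The eight monomials $g^ax^by^c$ with $a,b,c\in\{0,1\}$ span $H$ over the central subalgebra $\k[x^2]$. Their images under $\rho_+\times\rho_-$ are linearly independent over $\k(u)$, so $P_+\cap P_-=0$. Thus $H$ is a semiprime affine noetherian PI Hopf algebra of GK-dimension one, with minimal primes $P_\pm$.

Let $\chi$ be the character with $\chi(g)=-1$ and $\chi(x)=\chi(y)=0$. Setting $u=0$ shows that both $\e$ and $\chi$ vanish on both $P_+$ and $P_-$. The winding automorphism $h\mapsto\chi(h_1)h_2$ fixes $x$ and $y$ and sends $g$ to $-g$, so it interchanges $P_+$ and $P_-$.

An open Hopf ideal $I$ contains no regular element, so it lies in one of the $P_\pm$. Then $\chi(I)=0$, and $I$ is stable under the winding automorphism. Hence $I\subseteq P_+\cap P_-=0$. So neither minimal prime is a Hopf ideal, and $\Hc=H$ is not prime.
\end{example}

\subsection{A conjecture.}
Proposition \ref{disc} shows that $\Hc$ exists and $\Hd$ is finite-dimensional for every semiprime noetherian Hopf algebra of finite GK-dimension. Our proof that $\Hc$ is prime uses the polynomial identity twice. It supplies the finite-dimensional modules of Lemmas \ref{generic} and \ref{transversal}, and it controls the radical in Proposition \ref{idem}. We have not been able to remove it, but we expect that it is unnecessary.

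\begin{conjecture}
Let $H$ be a semiprime noetherian regular Hopf algebra of finite GK-dimension. Then $\Hc$ is prime.
\end{conjecture}

\end{document}
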